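\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\hA}{\widehat{A}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[A Wiener test for boundary Lipschitz estimates]{A Wiener test for large-scale boundary Lipschitz estimates of elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study elliptic systems with bounded measurable periodic coefficients near a rough boundary. Zhuge proved the large-scale boundary Lipschitz estimate when a power $\zeta^\sigma$, $\sigma<1/2$, of the flatness modulus satisfies a Dini condition. We prove it for $\sigma=1$ and show that this is optimal. The result follows from an estimate, valid in every open set, in which flatness is measured by an interior and an exterior capacity. For asymptotically flat sets with summable interior capacities, we show that summability of the exterior capacities is necessary and sufficient for the Lipschitz estimate.
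\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $D\subset\R^d$, $d\ge2$, be an open set, which may depend on $\e>0$, and let $B_t=B_t(0)$. We consider
\begin{equation}\label{eq.main}
\left\{\begin{aligned}
\nabla\cdot(A^\e\nabla u)&=0 &&\text{in } D\cap B_R,\\
u&=0 &&\text{on } \partial D\cap B_R,
\end{aligned}\right.
\end{equation}
where $A^\e(x)=A(x/\e)$ with $A$ periodic, and we extend $u$ by zero outside $D$. We ask for which sets $D$ the large-scale Lipschitz estimate
\begin{equation}\label{est.Lip}
\bigg(\fint_{B_r}|\nabla u|^2\bigg)^{1/2}\le C\bigg(\fint_{B_R}|\nabla u|^2\bigg)^{1/2},\qquad \e\le r\le R,
\end{equation}
holds with a uniform constant.

For $C^{1,\alpha}$ domains, estimates of this kind go back to Avellaneda and Lin \cite{AL}; a quantitative approach was developed in \cite{ASm,ASh,S17}. Kenig and Prange \cite{KP15,KP18} treated Lipschitz graphs oscillating at scale $\e$. Zhuge \cite{Z} removed all regularity below that scale by means of the following notion.

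\begin{definition}\label{def.flat}
Let $\zeta:[\e,1]\to(0,1]$ be measurable. The set $D$ is \emph{$\e$-scale flat at $y\in\partial D$ with modulus $\zeta$} if for each $t\in(\e,1)$ there is a unit vector $n$ such that
\[
B_t(y)\cap\{(x-y)\cdot n>t\zeta(t)\}\subset D\cap B_t(y)\subset\{(x-y)\cdot n>-t\zeta(t)\}.
\]
\end{definition}

Our $\zeta(t)$ is written $\zeta(t,\e/t)$ in \cite{Z}, and our normals point inward. The main theorem of \cite{Z} gives \eqref{est.Lip} under three hypotheses: $D$ is flat at every boundary point, $\zeta$ is uniformly small for $\e\ll t\ll1$, and $\int_\e^1\zeta(t)^\sigma\,dt/t$ converges uniformly in $\e$ for some $\sigma<1/2$. The optimality of the exponent is left open there. Rough boundaries have also been studied for elasticity, Navier--Stokes and parabolic equations \cite{GZ,HPZ,YZ}, but we know of no improvement of this exponent.

For scalar equations without oscillation, the maximum principle shows that the threshold is the plain Dini condition; see Widman \cite{W}, Safonov \cite{Sa} and Lian and Zhang \cite{LZ}. For harmonic functions there are finer tests, due to Burdzy \cite{Bu} in Lipschitz domains and to Benedicks \cite{Be} and Carroll and Gardiner \cite{CG} in Denjoy domains. For systems, Kozlov and Maz'ya \cite{KM} obtained asymptotic formulas near Lipschitz graphs of small slope. Here we reach the Dini threshold, and then a capacitary test, for oscillating systems in sets that need not be graphs.

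\subsection{Assumptions and main results}
The real measurable matrix $A=(A_{ij}^{\alpha\beta})$, $1\le i,j\le d$, $1\le\alpha,\beta\le m$, is $\mathbb Z^d$-periodic and satisfies
\begin{equation}\label{cond.A}
A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad |A\xi|\le\Lambda|\xi|\qquad\text{for }\xi\in\R^{m\times d}.
\end{equation}
No symmetry is assumed. Functions in $H^1_0$ of an open set are extended by zero. A \emph{solution in $B_R$} is a function $u\in H^1(B_R;\R^m)$ such that $\phi u\in H_0^1(D\cap B_R)$ for all $\phi\in C_c^\infty(B_R)$, and $\int A^\e\nabla u\cdot\nabla\varphi=0$ for all $\varphi\in H_0^1(D\cap B_R;\R^m)$. Let $\cK(r,R)$ be the best constant in \eqref{est.Lip} over all such solutions. Constants $c,C>0$ depend only on $d,m,\Lambda$, unless otherwise indicated.

\begin{theorem}\label{thm.Dini}
{\rm(i)} If $D$ is $\e$-scale flat at $0$ with modulus $\zeta$, then
\[
\cK(r,2)\le C\exp\bigg(C\int_r^1\frac{\zeta(t)}{t}\,dt\bigg)\qquad\text{for }\e\le r\le1.
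\]
{\rm(ii)} Let $m=1$ and $\e\le c$. Suppose $t\zeta(t)$ is nondecreasing and $\zeta(t)/t$ is nonincreasing. There are a smooth graph domain $D$ with $0\in\partial D$, which is $\e$-scale flat with modulus $\zeta$ at every boundary point, and a radius $r\in[\e,1]$, such that for every $A$ as above
\[
\cK(r,2)\ge c\exp\bigg(c\int_\e^1\frac{\zeta(t)}{t}\,dt\bigg).
\]
\end{theorem}

Part (i) contains the theorem of \cite{Z}. (The averages there are over $D\cap B_t$; they are comparable to ours under the normalization $\zeta\le1/2$ used in that paper.) It needs no smallness of $\zeta$, and it uses flatness at one point only. For example, let $2\zeta(t)=(\log(e/t))^{-\alpha}+(\log(et/\e))^{-\alpha}$. The result of \cite{Z} requires $\alpha>2$. By Theorem \ref{thm.Dini}, this modulus guarantees a uniform estimate if and only if $\alpha>1$.

Although the Dini condition is optimal among moduli, it is far from necessary for an individual domain. We therefore replace distances by capacities. For a unit vector $n$, put
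\[
\bH_n=\{x\cdot n>0\},\qquad P_n=\partial\bH_n,\qquad \ell_n(x)=(x\cdot n)_+ .
\]

\begin{definition}
A compactly supported Lipschitz function $\eta:\R^d\to[0,1]$ is \emph{admissible for $(t,n)$} if $\eta=1$ on $(B_t\cap\bH_n)\setminus D$. The \emph{interior capacity}, \emph{exterior capacity} and \emph{exterior density} are
\begin{align*}
a(t,n)&=t^{-d}\inf\Big\{I(\eta):=\int\ell_n^2|\nabla\eta|^2:\ \eta\text{ is admissible for }(t,n)\Big\},\\
b(t,n)&=t^{-d}\sup\Big\{\Big(\int_{P_n}|\varphi|\Big)^2:\ \varphi\in H_0^1(D\cap B_t),\ \norm{\nabla\varphi}_{L^2}\le1\Big\},\\
\nu(t,n)&=t^{-d}\,|(D\cap B_t)\setminus\bH_n|.
\end{align*}
\end{definition}

The quantity $a$ is a version of the Green energy used in the theory of minimal thinness \cite{EJ}. We will see that $b\le\nu$, and that $a+\nu\le C\zeta$ in the setting of Definition \ref{def.flat}. All sums over $t$ below run over dyadic numbers $t\in2^{\mathbb Z}$.

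\begin{theorem}\label{thm.main}
There is $\delta_0=\delta_0(d,m,\Lambda)>0$ with the following property. For any open set $D$, put
\[
\kappa(t)=\inf_{|n|=1}\big\{a(t,n)+b(t,n)+(\nu(t,n)-\delta_0)_+\big\}.
\]
Then
\[
\cK(r,R)\le C\exp\Big(C\sum_{r\le t\le R}\kappa(t)\Big)\qquad\text{for }0<\e\le r\le R.
\]
\end{theorem}

There is a lower bound of the same form. Given unit vectors $n_t$, we write $a_t=a(t,n_t)$, $b_t=b(t,n_t)$ and $\nu_t=\nu(t,n_t)$.

\begin{theorem}\label{thm.lower}
Let $m=1$. There is $\delta_1=\delta_1(d,\Lambda)\in(0,1)$ with the following property. Let $r\le R$ be dyadic, let $\e\le\delta_1r$, and suppose $a_t+\nu_t\le\delta_1$ for all dyadic $t\in[r,2R]$. Then
\[
\cK(r,R)\ge c\exp\Big(c\sum_{r\le t\le R}b_t-C\sum_{r\le t\le R}a_t\Big).
\]
\end{theorem}

\begin{corollary}[Wiener test]\label{cor.Wiener}
For each $\e\in(0,1)$, let an open set $D=D^\e$ and unit vectors $n_t=n_t^\e$ be given. Assume
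\begin{equation}\label{cond.Wiener}
\sup_\e\sum_{\e\le t\le1}a_t<\infty,\qquad \lim_{s\to0}\ \sup_\e\ \sup_{\e/s\le t\le s}(a_t+\nu_t)=0.
\end{equation}
Then the following are equivalent:
\begin{itemize}
\item[(i)] $\sup_\e\sum_{\e\le t\le1}b_t<\infty$;
\item[(ii)] for every periodic elliptic system, $\cK(r,R)$ is bounded for $0<\e\le r\le R\le1$;
\item[(iii)] the same bound holds for one scalar periodic operator, for instance the Laplacian.
\end{itemize}
\end{corollary}

\begin{remark}
Theorem \ref{thm.main} covers sets that are not flat in the sense of Definition \ref{def.flat}. If $D\supset\bH_n$, then $a=0$ and $b\le\nu$, so it suffices that $\int_{(D\cap B_1)\setminus\bH_n}|x|^{-d}dx$ be bounded, whatever the shape of $D\setminus\bH_n$. If $d\ge3$ and $D$ is $\bH_n$ minus finitely many closed balls of centers $x_j$ and radii $\rho_j\le x_j\cdot n/2$, then standard cutoffs show that it suffices to bound $\sum_j(x_j\cdot n)^2\rho_j^{d-2}|x_j|^{-d}$. For constant coefficients one may let $\e\to0$ in all the results.
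\end{remark}

\begin{remark}
For scalar equations, an exterior condition is enough for \eqref{est.Lip}; see \cite[Section 4]{Z}. For systems this fails even in a convex domain. Section \ref{sec.example} shows that neither $a$ nor the density term can be omitted from $\kappa$. We do not obtain a characterization when the first sum in \eqref{cond.Wiener} diverges, and we do not claim that (i) is necessary for each individual system.
\end{remark}

\subsection{Outline of the proof}
We follow the excess decay scheme of \cite{ASm,ASh,S17}, with the scale-dependent linear functions $\ell_nq$ of \cite{Z}. In \cite{Z}, $u$ is compared with a half-space solution in the energy norm. That error is in general of order $\zeta^{1/2}$, which accounts for the restriction on $\sigma$.

We measure the error in $L^1$ and estimate it by duality, in the spirit of the Aubin--Nitsche argument. The dual solution lives in a half-ball and is Lipschitz. It can be turned into a test function for $D$ at an energy cost of $a^{1/2}$. This cost is paired with $u-\ell_nq$, whose energy norm is bounded by the excess plus $(a+b)^{1/2}|q|$. The two square roots multiply, so the slope $q$ changes at the rate $a+b$. Neither a maximum principle nor higher integrability of $\nabla u$ is needed. For the lower bound we differentiate a weighted mean of $u$ with respect to the scale. The main term of the derivative has a sign and controls $b$.

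\subsection{Organization of the paper}
Section 2 collects properties of the capacities and constructs the test functions. Section 3 proves Theorem \ref{thm.main} and Theorem \ref{thm.Dini}(i). Section 4 contains the converse results and the examples.

\section{Capacities and Test Functions}

The quantities $a,b,\nu$ are scale invariant and bounded by a dimensional constant. Each of $t^da$, $t^db$, $t^d\nu$ is nondecreasing in $t$; we use this without further comment. When $n$ is fixed we drop it from the notation and write $B_t^+=B_t\cap\bH$. We write $\norm{\cdot}_2$ for the $L^2$ norm.

\subsection{Boundary geometry}

\begin{lemma}\label{lem.basic}
Let $\eta$ be admissible for $(1,n)$.
\begin{itemize}
\item[(i)] $\int_{\bH}\eta^2\le4I(\eta)$, and $(1-\eta)z\in H_0^1(D\cap B_1)$ for every $z\in H_0^1(B_1^+)$.
\item[(ii)] $b\le\nu$, and $\int_{B_1\setminus\bH}|\varphi|\le\nu(1,n)^{1/2}\norm{\nabla\varphi}_2$ for $\varphi\in H_0^1(D\cap B_1)$.
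\item[(iii)] If the inclusions of Definition \ref{def.flat} hold with $y=0$, then $a(t,n)+\nu(t,n)\le C\zeta(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The inequality follows from $\int_\bH\eta^2=-2\int_\bH\ell\,\eta\,\partial_n\eta$. If $z\in C_c^\infty(B_1^+)$, then $(1-\eta)z$ is Lipschitz and vanishes outside $D\cap B_1$, so it lies in $H^1_0(D\cap B_1)$. The general case follows by density.

(ii) Integrating along normal lines gives, for $s\ge0$,
\[
\int_P|\varphi(\cdot-sn)|\le\int_{B_1\setminus\bH}|\nabla\varphi|\le\nu(1,n)^{1/2}\norm{\nabla\varphi}_2.
\]
Take $s=0$ for the first claim, and integrate over $s\in(0,1)$ for the second.

(iii) The bound for $\nu$ is clear. For $a$, use $\phi(x/t)\min\{1,(2-\ell(x)/(t\zeta(t)))_+\}$, where $\phi$ is a cutoff equal to $1$ on $B_1$.
\end{proof}

The normals at neighboring scales must differ by an amount that is linear in the capacities. The next lemma provides this.

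\begin{lemma}\label{lem.normal}
There is $c_d>0$ such that $a(t,n)+\nu(t,n')\le c_d$ implies
\[
|n-n'|+b(t,n)\le C\big(a(t,n)+b(t,n')\big).
\]
\end{lemma}

\begin{proof}
Take $t=1$, and put $\beta=|n-n'|$, $b'=b(1,n')$. The wedge $(B_1\cap\bH_n)\setminus\bH_{n'}$ has measure at least $c\beta$. By Lemma \ref{lem.basic}(i), its measure is at most $4a(1,n)+\nu(1,n')$. Hence $\beta\le1$ if $c_d$ is small.

Let $\eta$ be admissible for $(1,n)$, and $I=I(\eta)$. Choose $\psi\in C_c^\infty(B_1;[0,1])$ equal to $1$ on $B_{1/2}$, and set
\[
g=\psi\min\{\ell_n,(2\beta-\ell_n)_+\}\in H_0^1(B_1\cap\bH_n).
\]
Then $0\le g\le\ell_n$, $|\nabla g|\le C$ and $|\{g\ne0\}|\le C\beta$. In particular $\norm{\nabla(\eta g)}_2\le CI^{1/2}$. On $P_{n'}\cap B_1$ we have $\ell_n\le\beta$, so $g=\psi\ell_n$ there. Therefore
\begin{align*}
c\beta\le\int_{P_{n'}}g&\le\int|\nabla(\eta g)|+(b')^{1/2}\norm{\nabla((1-\eta)g)}_2\\
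&\le C(\beta I)^{1/2}+C(b')^{1/2}(\beta^{1/2}+I^{1/2}).
\end{align*}
This gives $\beta\le C(I+b')$, and we take the infimum over $\eta$.

Finally, let $\varphi\in H_0^1(D\cap B_1)$. Integrating $\partial_n|\varphi|$ over $\bH_n$ and over $\bH_{n'}$ gives
\[
\int_{P_n}|\varphi|\le\int_{P_{n'}}|\varphi|+\int_{\bH_n\triangle\bH_{n'}}|\nabla\varphi|\le\big((b')^{1/2}+C\beta^{1/2}\big)\norm{\nabla\varphi}_2 .
\]
So $b(1,n)\le C(b'+\beta)$.
\end{proof}

\subsection{Corrected test functions}
We use the following standard facts; see \cite[Chapters 2 and 3]{S18}. Let $\chi$ be the matrix of periodic mean-zero correctors, so that $\nabla\cdot A(\mathrm{Id}+\nabla\chi)=0$. The homogenized matrix $\hA$ is the mean of $A(\mathrm{Id}+\nabla\chi)$. It satisfies \eqref{cond.A} with a constant depending on $d,m,\Lambda$, and the homogenized matrix of $A^*$ is $\hA^*$. The flux $F=A(\mathrm{Id}+\nabla\chi)-\hA$ has the form $F_{ij}=\partial_k\Xi_{kij}$, with periodic $\Xi\in H^1$ and $\Xi_{kij}=-\Xi_{ikj}$. By the Meyers and Sobolev inequalities on the torus, there is $p=p(d,m,\Lambda)\in(2,3)$ such that $\chi$, $\nabla\chi$ and $\Xi$ have $L^p$ norms at most $C$.

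Fix $p_1>d$ with $1/p+1/p_1\le1/2$, and put
\[
\gamma=\frac{p-2}{4},\qquad \mu(t,n)=a(t,n)+(\e/t)^\gamma .
\]
Let $\cZ$ be the set of $z\in W^{2,p_1}(B_1^+;\R^m)$ that vanish on $P$ and near $\partial B_1$. We extend them by zero and write $\norm z=\norm{z}_{W^{2,p_1}(B_1^+)}$. Then $|\nabla z|\le C\norm z$ and $|z|\le C\norm z\,\ell$.

The correctors of a system may be unbounded, and $D$ may have holes much smaller than $\e$. For this reason we truncate the correctors.

\begin{lemma}\label{lem.test}
Let $\e\le1$ and $\mu=\mu(1,n)$. Let $\eta$ be admissible for $(1,n)$ with $I(\eta)\le\mu$. For each $z\in\cZ$ there is $z^\e\in H_0^1(B_1^+;\R^m)$, vanishing outside $\operatorname{supp}z$, such that $\norm{z^\e}_{H^1}\le C\norm z$,
\begin{equation}\label{est.cost}
\norm{z^\e-z}_2+\norm{\eta z^\e}_{H^1}\le C\mu^{1/2}\norm z,
\end{equation}
and, for all $f\in H^1(B_1;\R^m)$,
\begin{equation}\label{est.flux}
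\Big|\int_\bH(A^\e\nabla z^\e-\hA\nabla z)\cdot\nabla f\Big|\le C\e^\gamma\norm z\,\norm{\nabla f}_{L^2(\operatorname{supp}z)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\norm z=1$, $T=\e^{-1/2}$ and $h=2\sqrt{d\e}$. Let $\widetilde\chi$ be $\chi$ with each component truncated at $\pm T$. Choose $\vartheta=\vartheta(x\cdot n)\in[0,1]$ equal to $0$ for $x\cdot n\le h$ and to $1$ for $x\cdot n\ge2h$, with $|\nabla\vartheta|\le C/h$. Periodic functions in the formulas below are evaluated at $x/\e$. Define
\[
z^\e=z+\e\vartheta\,\widetilde\chi\,\nabla z.
\]
Then $|z^\e-z|\le C\e^{1/2}\vartheta$. This gives the first bound in \eqref{est.cost}, and also $|z^\e|\le C\ell$. Moreover,
\[
\nabla z^\e=\nabla z+\vartheta\nabla\chi\nabla z+\mathcal R,\qquad
\mathcal R=\vartheta(\nabla\widetilde\chi-\nabla\chi)\nabla z+\e\widetilde\chi\nabla(\vartheta\nabla z).
\]
On the torus, $|\{|\chi|>T\}|\le CT^{-p}$. Also $\norm{\nabla(\vartheta\nabla z)}_{L^{p_1}}\le C\e^{-1/2}$. H\"older's inequality thus gives
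\[
\norm{\mathcal R}_2\le CT^{1-p/2}+C\e^{1/2}\le C\e^\gamma .
\]
In particular $\norm{z^\e}_{H^1}\le C$.

To prove \eqref{est.flux}, write
\[
A^\e\nabla z^\e-\hA\nabla z=(1-\vartheta)(A^\e-\hA)\nabla z+A^\e\mathcal R+\vartheta F\nabla z .
\]
The first two terms have $L^2$ norm at most $C(h^{1/2}+\e^\gamma)\le C\e^\gamma$. For the third, skew-symmetry gives
\[
\int\vartheta F_{ij}\partial_jz\cdot\partial_if=-\e\int\Xi_{kij}\,\partial_k(\vartheta\partial_jz)\cdot\partial_if ,
\]
first for smooth $f$ and then by density. This is at most $C\e^{1/2}\norm{\nabla f}_{L^2(\operatorname{supp}z)}$.

It remains to bound $\eta z^\e$. By $|z^\e|\le C\ell$, Lemma \ref{lem.basic}(i) and the bound for $\mathcal R$, it suffices to show
\begin{equation}\label{est.cell}
\int_{B_1}\eta^2\vartheta^2|\nabla\chi|^2\le C\mu.
\end{equation}
Since $\eta\le1$, the set where $|\nabla\chi|>T$ contributes at most $CT^{2-p}=C\e^{2\gamma}$. Let $g=|\nabla\chi|\mathbf 1_{\{|\nabla\chi|\le T\}}$, and let $\square$ be a period cell of side $\e$ that meets $\{\vartheta\ne0\}$. Then $\ell^2\ge\e$ on $\square$. If $\bar\eta$ is the mean of $\eta$ over $\square$, Poincar\'e's inequality gives
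\[
\int_\square\eta^2g^2\le2T^2\int_\square|\eta-\bar\eta|^2+2\bar\eta^2\int_\square g^2\le C\int_\square\big(\ell^2|\nabla\eta|^2+\eta^2\big).
\]
Summing over these cells proves \eqref{est.cell}.
\end{proof}

\section{Lipschitz Estimate}

For a solution $u$ and $q\in\R^m$, define
\begin{gather*}
\Phi(t)=t^{-d-1}\int_{B_t}|u|,\\
X(t,n,q)=t^{-d-1}\int_{B_t}|u-\ell_nq|,\qquad E(t,n,q)=t^{-d-1}\int_{B_t\cap\bH_n}|u-\ell_nq|.
\end{gather*}
We keep both excess quantities because $E$ obeys a better estimate than $X$.

\subsection{Energy estimates}\label{sec.energy}
In this subsection and the next, $u$ is a solution in $B_1$, $\e\le1$, and $n,q$ are fixed. The symbols $a,b,\nu,\mu,X,E$ refer to $t=1$, and
\[
\omega=\mu+b,\qquad Y=X+\omega^{1/2}|q|,\qquad \hA_n=\hA_{ij}n_in_j\in\R^{m\times m}.
\]
Fix $\eta$ as in Lemma \ref{lem.test}, and $\psi_0\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$. Set
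\[
L=(\psi_0\ell q)^\e,\qquad v=u-(1-\eta)L .
\]
By Lemma \ref{lem.basic}(i), $\phi v\in H_0^1(D\cap B_1)$ for all $\phi\in C_c^\infty(B_1)$. Also $v=u$ on $B_1\setminus\bH$, including the trace on $P$. For $\varphi\in H_0^1(B_{3/4})$ we have $\int_\bH\hA\nabla(\ell q)\cdot\nabla\varphi=-\int_P\hA_nq\cdot\varphi$. Hence Lemma \ref{lem.test} gives
\begin{equation}\label{est.L}
\Big|\int A^\e\nabla((1-\eta)L)\cdot\nabla\varphi+\int_P\hA_nq\cdot\varphi\Big|\le C\mu^{1/2}|q|\,\norm{\nabla\varphi}_2 .
\end{equation}
Consequently, for $\varphi\in H_0^1(D\cap B_{3/4})$,
\begin{equation}\label{eq.v}
\Big|\int A^\e\nabla v\cdot\nabla\varphi-\int_P\hA_nq\cdot\varphi\Big|\le C\mu^{1/2}|q|\,\norm{\nabla\varphi}_2 .
\end{equation}

\begin{lemma}[Caccioppoli inequality]\label{lem.Cacc}
Let $\phi\in C_c^\infty(B_{3/4};[0,1])$ and $k=d+2$. Then
\begin{equation}\label{est.signed}
c\norm{\nabla(\phi^kv)}_2^2\le\int_P\phi^{2k}\hA_nq\cdot u+C_\phi\big(X^2+\mu|q|^2\big).
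\end{equation}
Moreover,
\begin{equation}\label{est.Cacc}
\norm{v}_{H^1(B_{1/2})}\le CY,\qquad \norm{\nabla u}_{L^2(B_{1/2})}\le C\Phi(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $g=\phi^kv$ and use $\varphi=\phi^kg$ in \eqref{eq.v}. Note that $\norm{\nabla\varphi}_2\le C_\phi\norm{\nabla g}_2$, and that
\[
A^\e\nabla v\cdot\nabla\varphi=A^\e(\nabla g-v\otimes\nabla\phi^k)\cdot(\nabla g+v\otimes\nabla\phi^k)\ge c|\nabla g|^2-C_\phi\phi^{2k-2}|v|^2 .
\]
By the H\"older and Sobolev inequalities,
\[
\int\phi^{2k-2}|v|^2\le\norm v_{L^1(B_{3/4})}^{2/k}\norm g_{L^{2+2/d}}^{2-2/k}\le C\norm v_{L^1(B_{3/4})}^{2/k}\norm{\nabla g}_2^{2-2/k}.
\]
By \eqref{est.cost}, $\norm v_{L^1(B_{3/4})}\le X+C\mu^{1/2}|q|$. Young's inequality now yields \eqref{est.signed}.

The integral over $P$ is at most $C|q|\int_P|g|\le C|q|b^{1/2}\norm{\nabla g}_2$. Choosing $\phi=1$ on $B_{1/2}$ gives the first bound in \eqref{est.Cacc}. The second is the case $q=0$.
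\end{proof}

\subsection{Approximation}
The following lemma is where the two square roots are multiplied.

\begin{lemma}\label{lem.key}
If $z\in\cZ$ is supported in $B_{1/2}$, then
\[
\Big|\int_\bH\hA\nabla u\cdot\nabla z\Big|\le C\mu^{1/2}Y\norm z .
\]
\end{lemma}

\begin{proof}
Let $\norm z=1$, and let $Z$ be the function $z^\e$ of Lemma \ref{lem.test} for the matrix $A^*$. By \eqref{est.flux} and \eqref{est.Cacc},
\[
\Big|\int_\bH\hA\nabla u\cdot\nabla z-\int A^\e\nabla u\cdot\nabla Z\Big|\le C\e^\gamma(X+|q|)\le C\mu^{1/2}Y.
\]
Since $(1-\eta)Z\in H_0^1(D\cap B_1)$, the equation for $u$ gives
\[
\int A^\e\nabla u\cdot\nabla Z=\int A^\e\nabla(v-\eta L)\cdot\nabla(\eta Z)+\int A^\e\nabla L\cdot\nabla(\eta Z).
\]
By \eqref{est.cost} and \eqref{est.Cacc}, the first term is at most $C\mu^{1/2}Y$. By \eqref{est.flux}, the second differs from $\int_\bH\hA\nabla(\ell q)\cdot\nabla(\eta Z)$ by at most $C\e^\gamma|q|\le C\mu^{1/2}Y$. This last integral vanishes, because $\eta Z\in H_0^1(B_1^+)$.
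\end{proof}

We use two classical estimates for constant coefficient systems satisfying \eqref{cond.A}; see \cite{ADN}. In a smooth bounded domain, the $H^1_0$ solution with right-hand side $f\in L^{p_1}$ has $W^{2,p_1}$ norm at most $C\norm f_{L^{p_1}}$. A solution of the homogeneous system in $B_{1/4}^+$ that vanishes on $P$ has $C^2(B_{1/8}^+)$ norm bounded by a constant times its $L^1(B_{1/4}^+)$ norm.

\begin{lemma}\label{lem.approx}
There is $w\in H^1(B_{1/4}^+;\R^m)$ with $\nabla\cdot(\hA\nabla w)=0$ in $B^+_{1/4}$ and $w=0$ on $P\cap B_{1/4}$, such that
\[
\norm{u-w}_{L^1(B_{1/4}^+)}\le C\omega^{1/2}Y.
\]
Also, $\norm u_{L^1(B_{1/4}\setminus\bH)}\le C\nu^{1/2}Y$.
\end{lemma}

\begin{proof}
Fix a smooth domain $G$ with $B_{1/2}^+\subset G\subset B_1^+$, whose shape does not depend on $n$. Fix $\psi\in C_c^\infty(B_{1/2};[0,1])$ equal to $1$ on $B_{1/4}$. Define $w\in H_0^1(G;\R^m)$ by requiring that
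\[
\int_G\hA\nabla w\cdot\nabla z=\int_G\hA\nabla(\psi u)\cdot\nabla z-\int_G\hA\nabla u\cdot\nabla(\psi z)
\]
for all $z\in H_0^1(G;\R^m)$. The right-hand side vanishes when $z$ is supported in $B_{1/4}$, so $w$ solves the required system.

Given $f$ with $|f|\le1$, let $z\in H_0^1(G;\R^m)$ solve $-\nabla\cdot(\hA^*\nabla z)=f$. Then $|\nabla z|\le C$, and $\psi z\in\cZ$ with $\norm{\psi z}\le C$. Green's formula and the definition of $w$ give
\[
\Big|\int_Gf\cdot(\psi u-w)\Big|\le\Big|\int_\bH\hA\nabla u\cdot\nabla(\psi z)\Big|+C\int_P\psi|u|.
\]
The first term is at most $C\mu^{1/2}Y$ by Lemma \ref{lem.key}. The second equals $C\int_P|\psi v|$, which is at most $Cb^{1/2}Y$ by \eqref{est.Cacc}. Taking the supremum over $f$ proves the first estimate. The second follows from Lemma \ref{lem.basic}(ii), applied to $\psi v$.
\end{proof}

\subsection{Excess decay estimate}

\begin{lemma}\label{lem.decay}
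There is $\theta_0\in(0,1/8]$ such that for each $\theta\in(0,\theta_0]$ the following holds, with $C_0$ depending also on $\theta$. Let $u$ be a solution in $B_t$, with $t\ge\e$. Given $n,n',q$, write $X=X(t,n,q)$, $E=E(t,n,q)$ and
\[
\bar\omega=\mu(t,n)+b(t,n)+|n-n'|,\qquad \bar Y=X+\bar\omega^{1/2}|q|.
\]
Then there is $q'\in\R^m$ such that
\begin{align}
|q'-q|&\le C_0\big(E+\bar\omega^{1/2}\bar Y\big),\label{dec.q}\\
E(\theta t,n',q')&\le\tfrac14E+C_0\bar\omega^{1/2}\bar Y,\label{dec.E}\\
X(\theta t,n',q')&\le\tfrac14X+C_0\big(\bar\omega+\nu(t,n)\big)^{1/2}\bar Y.\label{dec.X}
\end{align}
\end{lemma}

\begin{proof}
Replacing $u,D,\e$ by $u(t\,\cdot)/t$, $D/t$, $\e/t$, we may take $t=1$. Let $w$ be given by Lemma \ref{lem.approx}, and put $q'=\partial_nw(0)$. Since $w-\ell q$ solves the homogenized system and vanishes on $P$,
\[
\norm{w-\ell q}_{C^2(B_{1/8}^+)}\le C(E+\omega^{1/2}Y).
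\]
This proves \eqref{dec.q}. It also gives $|w-\ell q'|\le C|x|^2(E+\omega^{1/2}Y)$ in $B^+_{1/8}$. By Lemma \ref{lem.approx},
\begin{align*}
E(\theta,n,q')&\le C\theta E+C\theta^{-d-1}\omega^{1/2}Y,\\
X(\theta,n,q')&\le E(\theta,n,q')+C\theta^{-d-1}\nu^{1/2}Y.
\end{align*}
Choose $\theta_0$ so that $C\theta_0\le1/4$, and recall that $E\le X$.

It remains to replace $n$ by $n'$. Put $\beta=|n-n'|$. We have $|\ell_n-\ell_{n'}|\le\beta|x|$ and $|q'|\le C(|q|+X)$. So changing the linear function costs at most $C\beta|q'|\le C\bar\omega^{1/2}\bar Y$. For $E$ we must also integrate over $(B_\theta\cap\bH_{n'})\setminus\bH_n$. This set has measure at most $C\beta$, and on it $u-\ell_nq'=v$. By \eqref{est.Cacc}, it contributes at most $C\theta^{-d-1}\beta^{1/2}Y$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Fix a dyadic $\theta\le\theta_0$. We first show that, for $\e\le r\le R$,
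\begin{equation}\label{est.Phi}
\Phi(r)\le C\exp\Big(C\sum_{r\le t\le R}\kappa(t)\Big)\Phi(R).
\end{equation}
We may assume $R\ge2r$. Let $r_0$ be the largest dyadic number not exceeding $R$, let $r_j=\theta^jr_0$, and let $N$ be the last index with $r_N\ge r$. Put $\lambda_j=\kappa(r_j)+(\e/r_j)^\gamma$, and choose $n_j$ with
\[
a(r_j,n_j)+b(r_j,n_j)+(\nu(r_j,n_j)-\delta_0)_+\le\lambda_j .
\]
Starting from $q_0=0$, we choose $q_j$ inductively. Write $X_j,E_j$ for the excess quantities at $(r_j,n_j,q_j)$, and set
\[
W_j=|q_j|+2C_0E_j,\qquad \Psi_j^2=W_j^2+X_j^2 .
\]
Note that $\Phi(r_j)\le C\Psi_j$. We claim that $q_{j+1}$ can be chosen so that
\begin{equation}\label{est.step}
\Psi_{j+1}^2\le\big(1+C(\lambda_j+\lambda_{j+1})\big)\Psi_j^2 .
\end{equation}

\emph{Case 1: $\lambda_j+\lambda_{j+1}\le\delta_0$.} Then $\nu(r_j,n_j)\le2\delta_0$. If $\delta_0$ is small, Lemma \ref{lem.normal} applies at scale $r_{j+1}$ and gives $|n_{j+1}-n_j|\le C(\lambda_j+\lambda_{j+1})$. Take $q_{j+1}$ from Lemma \ref{lem.decay}, with $n=n_j$ and $n'=n_{j+1}$. Here $\bar\omega\le C(\lambda_j+\lambda_{j+1})$. We fix $\delta_0\le|B_1|/8$ so small that $C_0(\bar\omega+\nu(r_j,n_j))^{1/2}\le1/4$. Then \eqref{dec.q}--\eqref{dec.X} imply
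\[
W_{j+1}\le(1+C\bar\omega)W_j+C\bar\omega^{1/2}X_j,\qquad X_{j+1}\le\tfrac12X_j+\tfrac14\bar\omega^{1/2}W_j .
\]
Squaring and using Young's inequality, we get
\[
W_{j+1}^2\le(1+C\bar\omega)W_j^2+(\tfrac12+C\bar\omega)X_j^2,\qquad X_{j+1}^2\le\tfrac12X_j^2+\bar\omega W_j^2 .
\]
The sum of these inequalities gives \eqref{est.step}.

\emph{Case 2: $\lambda_j+\lambda_{j+1}>\delta_0$.} Take $q_{j+1}=0$. Then $\Psi_{j+1}\le C\Phi(r_{j+1})\le C\Phi(r_j)\le C\Psi_j$. This gives \eqref{est.step}, since $\delta_0$ is now fixed.

We have $\sum_{j\le N}(\e/r_j)^\gamma\le C$, $\Psi_0\le C\Phi(R)$ and $\Phi(r)\le C\Psi_N$. Thus \eqref{est.step} proves \eqref{est.Phi}.

We now pass to gradients. If $\kappa(t)\ge\delta_0$ for all dyadic $t\in[2r,R]$, the trivial bound $\cK(r,R)\le(R/r)^{d/2}$ proves the theorem. Otherwise, let $t_*$ be the largest dyadic number in $[2r,R]$ with $\kappa(t_*)<\delta_0$. Then $u$ vanishes on at least a quarter of $B_{t_*}$, so Poincar\'e's inequality gives
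\[
\Phi(t_*)\le C(R/t_*)^{d/2}\bigg(\fint_{B_R}|\nabla u|^2\bigg)^{1/2}.
\]
By the choice of $t_*$, we have $(R/t_*)^{d/2}\le C\exp(C\sum_{t_*<t\le R}\kappa(t))$. Finally, $(\fint_{B_r}|\nabla u|^2)^{1/2}\le C\Phi(2r)$ by \eqref{est.Cacc}, and we apply \eqref{est.Phi} between $2r$ and $t_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Dini}(i)]
Let $t\in[r,1/2]$ be dyadic. By Lemma \ref{lem.basic} and monotonicity, $\kappa(t)\le C\zeta(s)$ for every $s\in(t,2t)$. Hence $\kappa(t)\le C\int_t^{2t}\zeta(s)\,ds/s$. Since $\kappa(1)+\kappa(2)\le C$, the claim follows from Theorem \ref{thm.main}.
\end{proof}

\section{Necessity}

\subsection{A weighted slope}
Let $m=1$. Let $S$ be the symmetric part of $\hA$, and put $\rho(x)=(x\cdot S^{-1}x)^{1/2}$. Choose a smooth nonincreasing $\phi_0:[0,\infty)\to[0,1]$ such that $\phi=\phi_0(\rho)$ is supported in $B_{1/2}$ and equals $1$ on $B_{c_0}$. Both $\phi_0$ and $c_0$ depend only on $d$ and $\Lambda$. Put $\psi=\phi_0^{2k}$ with $k=d+2$, and $f(s)=-\psi'(s)/s\ge0$. Define
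\[
Q(t,n)=t^{-d-2}\int u\,\widetilde\ell_n\,f(\rho/t)\,dx,\qquad \widetilde\ell_n=\hA_n^{-1/2}\ell_n .
\]
This is a smoothed form of the classical half-sphere mean of Nevanlinna and Carleman.

The substitution $x=S^{1/2}y$ shows that $c_1=\int\widetilde\ell_n^{\,2}f(\rho)\simeq1$ does not depend on $n$. It follows that
\[
\int\widetilde\ell_n(\widetilde\ell_{n'}-\widetilde\ell_n)f(\rho)=-\frac12\int(\widetilde\ell_{n'}-\widetilde\ell_n)^2f(\rho).
\]
Writing $u=\ell_nq+(u-\ell_nq)$, we obtain
\begin{align}
|Q(t,n)-c_1\hA_n^{1/2}q|&\le CX(t,n,q),\label{Q.size}\\
|Q(t,n')-Q(t,n)|&\le C|n-n'|X(t,n,q)+C|n-n'|^2|q|.\label{Q.jump}
\end{align}

\begin{lemma}\label{lem.Q}
Let $u$ be a solution in $B_t$, with $t\ge\e$. Let $q>0$ and $\xi=X(t,n,q)/q$. For every $\tau\in(0,1)$,
\[
-t\,\partial_tQ(t,n)\ge q\Big(c\,b(c_0t,n)-\tau b(t,n)-C_\tau\big(\mu(t,n)+\xi^2\big)\Big),
\]
where $c$ does not depend on $\tau$.
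\end{lemma}

\begin{proof}
By scaling, it suffices to prove this at $t=1$. Let $z=\ell\,\psi(\rho)\in\cZ$. Since $S\nabla\rho=x/\rho$, in $\bH$ we have
\[
\nabla\cdot(\hA^*\nabla z)=\ell\Big(\psi''(\rho)+\frac{d+1}{\rho}\psi'(\rho)\Big)=-\ell\big((d+2)f(\rho)+\rho f'(\rho)\big).
\]
Differentiating $Q$ and integrating by parts gives
\begin{equation}\label{Q.der}
-\hA_n^{1/2}\,\partial_tQ(1,n)=-\int_\bH u\,\nabla\cdot(\hA^*\nabla z)=\hA_n\int_P\phi^{2k}u+\int_\bH\hA\nabla u\cdot\nabla z .
\end{equation}

Let $v$ be as in Section \ref{sec.energy}, and put $g=\phi^kv$, so that $g=v$ on $B_{c_0}$. For $\varphi\in H_0^1(D\cap B_{c_0})$, apply \eqref{eq.v} to $|\varphi|$ and take the supremum over $\varphi$. This gives
\[
q^2b(c_0,n)\le C\big(\norm{\nabla g}_2^2+\mu q^2\big).
\]
Together with \eqref{est.signed}, it shows that
\[
\hA_n\int_P\phi^{2k}u\ge q\big(c\,b(c_0,n)-C(\mu+\xi^2)\big).
\]
By Lemma \ref{lem.key}, the last integral in \eqref{Q.der} is at most $Cq\mu^{1/2}(\xi+\mu^{1/2}+b^{1/2})$ in absolute value. Young's inequality completes the proof.
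\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm.lower}]
Fix a dyadic $\theta\le\min\{\theta_0,c_0/2\}$, and put $\delta=\delta_1^\gamma$. At every dyadic scale $t\in[r,2R]$, each of $a_t$, $b_t$, $\nu_t$ and $(\e/t)^\gamma$ is at most $\delta$. We take $\delta$ small below. By Lemma \ref{lem.normal}, for dyadic $t,s\in[r,2R]$ with $\theta s\le t\le s$,
\begin{equation}\label{est.compare}
|n_t-n_s|+b_t\le C\big(a_t+b(t,n_s)\big)\le C(a_t+b_s).
\end{equation}

\emph{Step 1: choice of the solution.} Rescale $2R$ to $1$, and form $L$ as in Section \ref{sec.energy}, with $q=1$ and $n=n_{2R}$. By the Lax--Milgram theorem, there is $v\in H_0^1(D\cap B_{3/4})$ such that $u=v+(1-\eta)L$ is a solution in $B_{3/4}$. By \eqref{est.L} and the definition of $b$, we have $\norm v_{H^1}\le C\delta^{1/2}$. Scaling back and using Lemma \ref{lem.test} and \eqref{est.compare}, we obtain a solution $u$ in $B_R$ with
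\begin{equation}\label{est.start}
\fint_{B_R}|\nabla u|^2\le C,\qquad X(R,n_R,1)\le C\delta^{1/2}.
\end{equation}

\emph{Step 2: the excess stays small.} Let $r_j=\theta^jR$, and let $N$ be the last index with $r_N\ge r$. Abbreviate $n_{r_j},a_{r_j},b_{r_j}$ to $n^j,a^j,b^j$, and put
\[
\mathsf a=\sum_{r\le t\le R}a_t,\qquad \mathsf b=\sum_{j=0}^Nb^j .
\]
Starting from $q_0=1$, define $q_{j+1}$ by Lemma \ref{lem.decay}, with $t=r_j$, $n=n^j$ and $n'=n^{j+1}$. Let $\bar\omega_j$ be the corresponding value of $\bar\omega$. By \eqref{est.compare},
\[
\bar\omega_j\le C\delta,\qquad \sum_{j<N}\bar\omega_j\le C(1+\mathsf a+\mathsf b).
\]
Put $\xi_j=X(r_j,n^j,q_j)/q_j$. Suppose that $q_j>0$ and $\xi_j\le\delta^{1/4}$, as is true for $j=0$. Then \eqref{dec.q} gives $|q_{j+1}-q_j|\le q_j/4$, and \eqref{dec.X} gives
\[
\xi_{j+1}\le\tfrac12\xi_j+C(\delta\bar\omega_j)^{1/2}\le\delta^{1/4}.
\]
By induction these bounds hold for all $j<N$. Squaring and summing, we find
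\begin{equation}\label{est.xi}
\sum_{j\le N}\xi_j^2\le C+C\delta(\mathsf a+\mathsf b).
\end{equation}

\emph{Step 3: growth of the slope.} For $t\in[\theta r_j,r_j]$ we have $X(t,n^j,q_j)\le C\xi_jq_j$. Hence $Q(t,n^j)\simeq q_j$ by \eqref{Q.size}. For $j<N$, divide the inequality of Lemma \ref{lem.Q} by $Q(t,n^j)$, and integrate it against $dt/t$ over $[r_{j+1},r_j]$. Since $c_0t\ge r_{j+1}$ for $t\ge r_j/2$, we get
\[
\log\frac{Q(r_{j+1},n^j)}{Q(r_j,n^j)}\ge c\,b(r_{j+1},n^j)-C\tau b^j-C_\tau\big(a^j+(\e/r_j)^\gamma+\xi_j^2\big).
\]
By \eqref{est.compare}, $b(r_{j+1},n^j)\ge c\,b^{j+1}-a^{j+1}$. By \eqref{Q.jump},
\[
\Big|\log\frac{Q(r_{j+1},n^{j+1})}{Q(r_{j+1},n^j)}\Big|\le C(\xi_j^2+\delta\bar\omega_j).
\]
Summing over $j<N$ and using \eqref{est.xi}, we arrive at
\[
\log\frac{Q(r_N,n^N)}{Q(R,n^0)}\ge(c-C\tau-C_\tau\delta)\,\mathsf b-C_\tau(1+\mathsf a).
\]
Choose first $\tau$ and then $\delta$ small. This yields $q_N\ge c\exp(c\mathsf b-C\mathsf a)$.

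Since $X(r,n^N,q_N)\le C\delta^{1/4}q_N$, we have $\Phi(r)\ge cq_N$. Since $\nu_r$ is small, Poincar\'e's inequality gives $\Phi(r)\le C(\fint_{B_r}|\nabla u|^2)^{1/2}$. Finally, \eqref{est.compare} shows that $\sum_{r\le t\le R}b_t\le C(\mathsf a+\mathsf b)$. The theorem now follows from \eqref{est.start}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.Wiener}]
For fixed $s$, the number of dyadic scales in $[\e,1]\setminus[\e/s,s]$ is bounded independently of $\e$. These scales contribute a bounded amount to every sum.

Assume (i), and fix a system. Choose $s$ so that $\nu_t\le\delta_0$ on $[\e/s,s]$. There $\kappa(t)\le a_t+b_t$, and Theorem \ref{thm.main} gives (ii). Clearly (ii) implies (iii).

Assume (iii). Choose $s\le\delta_1$ so that $a_t+\nu_t\le\delta_1$ on $[\e/s,s]$. Let $r$ and $R$ be the smallest and largest dyadic numbers in $[\e/s,s/2]$; if there are none, the sum in (i) has a bounded number of terms. Theorem \ref{thm.lower} bounds $\sum_{r\le t\le R}b_t$ uniformly in $\e$, which proves (i).
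\end{proof}

\subsection{Optimality of the Dini condition}

\begin{proof}[Proof of Theorem \ref{thm.Dini}(ii)]
Let $\varphi:\R^{d-1}\to[0,1]$ be smooth, supported in $\{1/4<|x'|<1/2\}$, and equal to $1$ on some ball $B'$. For a small constant $c_2$, define
\[
h_s=c_2s\zeta(s),\qquad g(x')=\sum_{\e\le s\le1,\ s\text{ dyadic}}h_s\,\varphi(x'/s),\qquad D=\{x_d>-g(x')\}.
\]
The summands have disjoint supports. Fix $t\in(\e,1)$. The terms with $s\le t$ have a sum bounded by $c_2t\zeta(t)$. The sum of the terms with $s>t$ has second derivatives bounded by $Cc_2\zeta(t)/t$. So on any ball of radius $t$, the function $g$ is within $Cc_2t\zeta(t)$ of an affine function that agrees with it at the center. For small $c_2$, it follows that $D$ is $\e$-scale flat with modulus $\zeta$ at every boundary point.

Take $n_t=e_d$. Since $0\le g\le4c_2|x'|$, we have $a_t=0$ and $\nu_t\le Cc_2\le\delta_1$ for all $t$. Fix a nonzero $\varphi_1\in C_c^\infty(B';[0,1])$. For dyadic $s\in[\e,1]$, the function $\varphi_1(x'/s)(h_s-|x_d|)_+$ belongs to $H_0^1(D\cap B_s)$. Its integral over $P_{e_d}$ and its Dirichlet energy are both comparable to $h_ss^{d-1}$. Hence $b_s\ge c\zeta(s)$.

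Let $r$ be the smallest dyadic number with $r\ge\e/\delta_1$. Since $\zeta(t)\le2\zeta(s)$ for $t\in[s/2,s]$,
\[
\sum_{r\le s\le2}b_s\ge c\int_\e^1\frac{\zeta(t)}t\,dt-C .
\]
Theorem \ref{thm.lower} with $R=2$ completes the proof.
\end{proof}

\subsection{Systems in a convex domain}\label{sec.example}
We end with an explicit corner singularity of a classical type; see \cite{KMR} for the general theory. Let $M=e^\pi$, and consider the complex equation
\[
\Delta u-i(M-M^{-1})\,\partial_1\partial_2u=0\qquad\text{in }D=\{x_1>0,\ x_2>0\}.
\]
Write the mixed derivative symmetrically and separate real and imaginary parts. This gives a real system with $m=2$ and $A\xi\cdot\xi=|\xi|^2$. On functions of $(x_1,x_2)$, the operator factors as $(\partial_2-iM\partial_1)(\partial_2+iM^{-1}\partial_1)$. Hence, with principal branches,
\[
u=(x_1+iMx_2)^\lambda-(x_1-iM^{-1}x_2)^\lambda,\qquad \lambda=\frac{2+4i}{5},
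\]
is a nonzero solution. It vanishes on $\{x_2=0\}$. It also vanishes on $\{x_1=0\}$, because $\lambda(2\pi+i\pi)=2\pi i$. Since $\operatorname{Re}\lambda=2/5$, the function $u$ is locally in $H^1$, and
\[
\bigg(\fint_{B_r}|\nabla u|^2\bigg)^{1/2}=c\,r^{-3/5}.
\]
Thus \eqref{est.Lip} fails in this convex domain, although $b(t,e_2)=\nu(t,e_2)=0$ for all $t$. It also fails in $\bH_{e_2}\cup(-D)$, for the solution equal to $u(-x)$ in $-D$ and to $0$ in $\bH_{e_2}$, although there $a(t,e_2)=b(t,e_2)=0$. Together with Theorem \ref{thm.lower}, this shows that each of the three terms in $\kappa$ is needed.

\end{document}
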